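\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate,1]{label={\upshape(\roman*)}}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}

\title{Classification of sets of $57$ equiangular lines in dimension $18$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
In 2025, Lin, Munemasa, Taniguchi, and Yoshino obtained sets of $57$ equiangular lines in $\R^{18}$ from an overlattice of $A_9^2\oplus A_1$.
In 2026, Munemasa, Sz\"oll\H{o}si, and Yoshino obtained a second family from an overlattice of $A_5^3\oplus A_1^4$, and Djaljapayan, Liao, and Yu proved that $58$ lines do not exist.
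In this paper, we prove that every set of $57$ equiangular lines in $\R^{18}$ belongs to one of these two families.
In particular, such a set either is strongly maximal or comes from a Latin square of order $6$.
\end{abstract}
\maketitle

\section{Introduction}
Lines through the origin of $\R^d$ are \emph{equiangular} when all pairs of them meet at one angle.
The problem of finding the largest number $N(d)$ of such lines goes back to Haantjes~\cite{H} and to Lemmens and Seidel~\cite{LS}.
Table~\ref{table} shows its present state for $14\le d\le23$.
The entries for $d=14,16,17$ are due to Greaves, Syatriadi, and Yatsyna~\cite{GSY1,GSY2}.
Those for $d=18,19,20$ were recently obtained by Djaljapayan, Liao, and Yu~\cite{DLY} with a computer, and another proof of $N(19)=72$ was given by Greaves, Phan, and Zhu~\cite{GPZ}.

\begin{table}[hbtp]
\caption{The values of $N(d)$ for $14\le d\le 23$.}\label{table}
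\begin{tabular}{c|cccccccccc}
$d$&14&15&16&17&18&19&20&21&22&23\\\hline
$N(d)$&28&36&40&48&57&72&90&126&176&276
\end{tabular}
\end{table}

The next question is which sets attain $N(d)$.
In dimension $18$ there are many.
The first sets of $57$ lines were found in~\cite{GSY2}.
Lin, Munemasa, Taniguchi, and Yoshino~\cite{LMTY} placed them in an overlattice $L_1$ of $A_9^2\oplus A_1$, which yields at least $246896$ non-isometric sets.
Munemasa, Sz\"oll\H{o}si, and Yoshino~\cite[Theorem~6.1]{MSY} then determined the sets of $57$ lines coming from an overlattice $L_2$ of $A_5^3\oplus A_1^4$, and reported that random searches had produced nothing outside the two families.
Each of these classifications concerns one prescribed lattice, while the theorem of~\cite{DLY} concerns the cardinality.

Our main result, Theorem~\ref{thm:main}, removes the assumption on the lattice: \emph{every set of $57$ equiangular lines in $\R^{18}$ is induced by an affine equiangular set in $L_1$ or in $L_2$.}
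Thus the descriptions in~\cite{LMTY,MSY} together cover all maximum sets in this dimension.
In Corollary~\ref{cor}, we deduce which of them are strongly maximal.
The proof requires no new machine computation.
It uses the published bounds~\eqref{eq:known} in dimensions at most $17$, which were obtained with computers, but it does not use $N(18)=57$.

Our approach is to translate the lines by half of a vector of norm $6$ and to embed the result in a Niemeier lattice.
This device was used by Degtyarev~\cite{D} for tritangents of sextic curves, and in~\cite{DLY} for equiangular lines.
Minuscule weights, second-moment estimates and the analysis of sign words also appear in~\cite{DLY}, and the decomposition into cosets follows~\cite{LMTY,MSY}.
The new point is to take the vector of norm $6$ to be a sum of three orthogonal roots.
This leaves a short list of positions for the three roots.
In each of them the lines lie in a subspace of codimension at most $3$ of an explicit space, and we study the linear equations of that subspace.

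The paper is arranged as follows.
Section~\ref{sec:pre} contains notation and some small extremal results.
In Section~\ref{sec:emb}, we construct the embedding.
In Sections~\ref{sec:A1}--\ref{sec:rest}, we exclude all positions but two.
In Section~\ref{sec:main}, we identify these two with $L_1$ and $L_2$.
Section~\ref{sec:max} deals with maximality.

\section{Preliminaries}\label{sec:pre}

\subsection{Combinatorics}
The letter $g$ always denotes a real function on $[n]=\{1,\dots,n\}$ with sum zero.
It has \emph{type} $k+l$ if it takes exactly two values, with multiplicities $k$ and $l$.
A function of type $k+1$ $(k\ge2)$ is a permutation of $(\lambda,\dots,\lambda,-k\lambda)$.
We call $\lambda$ its \emph{main value}, and the position of $-k\lambda$ \emph{special}.
The zero function has main value $0$.
A function with exactly two nonzero entries has \emph{root type}.

An $l\times m\times n$ \emph{array} is a set of \emph{cells} in $[l]\times[m]\times[n]$, any two of which agree in at most one coordinate.
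The cells with a given value of a given coordinate form a \emph{row}.
A \emph{coloring} of $K_n$ is a family of disjoint, possibly empty matchings, called \emph{colors}.
It is \emph{$g$-balanced} if the \emph{sum} $g(j)+g(k)$ of an edge $jk$ is constant on each color.

\begin{lemma}\label{lem:color}
Let $g\ne0$.
For $n=5,6,7$, a $g$-balanced coloring of $K_n$ with $n$ colors has at most $8,13,18$ edges, respectively.
\end{lemma}
\begin{proof}
Let $n=6$.
With $14$ edges, two colors are perfect matchings.
They have sum zero and form a hexagon, so $g$ has type $3+3$.
Then nine edges have sum zero, and a color of nonzero sum has at most one edge.
This allows only $12$ edges.

Let $n$ be odd.
If $g$ has type $(n-1)+1$, an edge at the special vertex is alone in its color, so there are at most $\binom{n-1}2+2$ edges.
Otherwise, it suffices to show that at most $(n+1)/2$ colors are \emph{full}, that is, miss only one vertex $v$.
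The sum of a full color determines $g(v)$.
The values it covers are symmetric and not constant, and the largest and smallest have the same multiplicity $\mu\le(n-1)/2$.
The color uses $\mu$ edges between these two values.
Hence at most $\mu+1$ full colors have this sum, and at most $\mu$ unless $g(v)$ is one of the two values.
So assume that two sums occur.
The sum is $\max g+\min g$ unless $v$ is the only vertex with an extreme value, so we may assume that the maximum is attained once.
If the minimum is also attained once, there are at most three sums, each with one full color.
If not, the sum $\max g+\min g$ occurs, with $\mu=1$.
Then the minimum is attained twice, and each of the two sums has at most two full colors.
For $n=5$, every full color of sum $\max g+\min g$ contains the edge between the two non-extreme vertices, so there is only one.
\end{proof}

\begin{lemma}\label{lem:466}
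Let $g,g'\neq0$ and $x\in\R^4$.
A $4\times6\times6$ array whose cells satisfy $x_i+g(j)+g'(k)=0$ has at most $21$ cells.
\end{lemma}
\begin{proof}
With $22$ cells, two of the four rows $i$ have six cells.
These have $x_i=0$, the function $-g'$ is a permutation of $g$, and each value of $g$ occurs at least twice.
A row with $x_i\ne0$ misses an extreme value of $g$, so it has at most four cells.
If three rows have six cells, then $g$ has type $3+3$ and the last row has at most three.
Otherwise the other two rows have five cells, so $x=0$.
But at most $20$ pairs satisfy $g(j)+g'(k)=0$.
\end{proof}

\subsection{Lattices}
All lattices are positive definite.
The \emph{norm} of $x$ is $(x,x)$, and a \emph{root} is a vector of norm $2$.
We number the glue classes of root lattices as in~\cite[Chapter~4]{CS}.
The shortest vectors in class $1$ of $A_n$ are denoted by $a_1,\dots,a_{n+1}$, so $(a_i,a_j)=\delta_{ij}-1/(n+1)$.
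Those in class $k$ are the sums $a_I=\sum_{i\in I}a_i$ with $|I|=k$.
The shortest vectors in class $2$ of $A_3$ or $D_n$, and in any nonzero class of $D_4$, are the unit vectors on a frame of orthogonal \emph{axes}.

The lattice $L_1$ is generated by $A_9^2\oplus A_1$ and the glue word $(1,2,1)$.
The lattice $L_2$ is generated by $A_5^3\oplus A_1^4$ and the glue words
\begin{equation}\label{eq:L2}
(1,1,1,0,0,0,1),\ (3,0,0,0,1,1,1),\ (0,3,0,1,0,1,1),\ (0,0,3,1,1,0,1).
\end{equation}
In both lattices, $\rho$ is a root of the last summand $A_1$.

By Niemeier's classification, there are $23$ even unimodular lattices of rank $24$ with roots.
Each is determined by its root system, whose components have a common Coxeter number.
We take their glue codes and symmetries from~\cite[Chapters~16 and~18]{CS}.
The following lemma and its proof are taken from~\cite[Section~1.1]{DLY}.

\begin{lemma}\label{lem:embed}
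If $\Gamma_0$ is even unimodular, then every even lattice $K\subset\Q\Gamma_0$ lies in an even unimodular lattice spanning $\Q\Gamma_0$.
Every even lattice of rank $21$ embeds in an even unimodular lattice of rank $24$.
\end{lemma}
\begin{proof}
Put $A=\{x\in\Gamma_0:(x,K)\subset\Z\}$.
Then $A+K$ is even.
A vector of its dual lies in $A^*=\Gamma_0+K$, and writing it as $x+k$ we find $x\in A$.
So $A+K$ is unimodular.
A positive definite rational form of dimension at least $4$ represents every positive rational number.
Hence an orthogonal basis of $\Q K$ embeds in $\Q E_8^3$ one vector at a time when $K$ has rank $21$.
\end{proof}

\subsection{Affine equiangular sets}
An \emph{equiangular set} will mean a set $\omega$ of vectors of norm $5/2$ with pairwise inner products $\pm1/2$.
If $\rho$ is a root orthogonal to $\omega$, then $\omega+\rho/2$ consists of vectors of norm $3$ with pairwise inner products $0$ or $1$.
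This is an \emph{affine equiangular set} with \emph{switching root} $\rho$ in the sense of~\cite{LMTY}, and it \emph{induces} the lines $\R w$ $(w\in\omega)$.
We freely replace vectors of $\omega$ by their negatives.

Let $N_5(d)$ be the largest size of an equiangular set in $\R^d$.
We use the relative bound $N_5(d)\le24d/(25-d)$ for $d<25$~\cite{LS}, and the bounds
\begin{equation}\label{eq:known}
N_5(8)\le10,\quad N_5(9)\le12,\quad N_5(14)\le28,\quad N_5(16)\le40,\quad N_5(17)\le48.
\end{equation}
The first two are from~\cite[Section~6]{GKMS}, and the others from~\cite{GSY1,GSY2}.

\begin{lemma}\label{lem:axes}
Let $e_1,\dots,e_k$ be orthonormal.
Let $B$ be an equiangular set of vectors $b+e_j$, where the vectors $b$ lie on $\kappa$ lines orthogonal to all $e_j$.
Then $|B|\le\min\{4k,(2\kappa+4k)/3\}$.
\end{lemma}
\begin{proof}
We have $(b,b')\in\{-1/2,-3/2\}$ on one axis and $(b,b')=\pm1/2$ on different axes.
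So an axis carries at most four vectors.
A line is used twice only by a \emph{double} $\pm b+e_j$, which is alone on its axis.
With $t$ doubles, $|B|\le\kappa+t$ and $|B|\le4k-2t$.
\end{proof}

\begin{lemma}\label{lem:ten}
In Lemma~\ref{lem:axes}, let $k=4$, and let each $b$ be a vector $a_I$ of class $3$ of $A_5$.
Suppose that $\sum_{i\in I}g(i)+y_j=0$ for all $a_I+e_j\in B$, where $g\ne0$ and $y\in\R^4$.
If $|B|\ge10$, then $|B|=10$, the function $g$ has type $3+3$ with values $\pm v$, and $(y,y)=12v^2$.
\end{lemma}
\begin{proof}
Some axis carries three triples $I$.
Label the six points $1^\pm,2^\pm,3^\pm$ so that these are $1^-2^+3^+$, $1^+2^-3^+$ and $1^+2^+3^-$, with common sum $v$.
Then $g(i^\pm)=x_i\pm v$ with $x_1+x_2+x_3=0$.
Up to complements, the other seven triples are $M=1^+2^+3^+$, with sum $3v$, and $P_{ij}=i^+i^-j^+$, with sum $x_i-x_l+v$, where $\{i,j,l\}=[3]$.

Suppose $v=0$.
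If the $x_i$ are distinct, four complementary pairs have sum zero.
By Lemma~\ref{lem:axes}, one, two, three or four axes with $y_j=0$ carry at most $4,5,6,8$ vectors.
Any other axis carries at most one triple for each ordered pair $(i,l)$ with $x_i-x_l=-y_j$, hence at most two.
So three axes carry two triples each and use all six remaining pairs.
This is impossible, as the largest difference occurs once.
If two $x_i$ are equal, the four bounds become $4,6,8,9$, and any other axis carries at most one triple.
Again $|B|\le9$.

Thus $v\ne0$.
The axis has no fourth triple, since this could only be $1^-2^-3^-$.
Hence a second axis carries three triples, which meet pairwise in one point.
Write a bar for the complement.
Up to permuting $[3]$ and complementing all three, they are
\[
M,\bar P_{12},\bar P_{32};\qquad M,\bar P_{12},\bar P_{23};\qquad P_{12},P_{23},\bar P_{21};\qquad\text{or}\qquad P_{12},P_{23},P_{31}.
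\]
Equality of the sums gives $v=0$ in the first case.
In the next two, the $x_i$ form a progression with difference $4v$ or $2v/3$.
Then no triple has sum zero, so all ten pairs are used, but their sums have five absolute values.
In the last case $x=0$, all ten pairs are used once, and the $|y_j|$ are $3|v|,|v|,|v|,|v|$.
\end{proof}

\begin{lemma}\label{lem:roots}
Let $B$ be an equiangular set of vectors $F+b+b'$, where $F$ is fixed, $b$ and $b'$ are unit vectors on two frames of $k\in\{3,4\}$ axes, and $F$ and the $2k$ axes are mutually orthogonal.
If $B$ is linearly dependent, then its span contains $F$ and has dimension $|B|-1$.
For $k=3$ this dimension is $7$.
\end{lemma}
\begin{proof}
The roots $b+b'$ of $D_{2k}$ have inner products $0$ or $-1$, so they form a union of ordinary and extended Dynkin diagrams.
The relation on an extended component produces a positive multiple of $F$, so a dependence needs two such components.
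Distinct extended components involve disjoint sets of at least three axes, so there are exactly two.
No three roots $b+b'$ have sum zero, so both have rank at least $3$.
\end{proof}

\section{An embedding into a Niemeier lattice}\label{sec:emb}
A set of $57$ equiangular lines in $\R^{18}$ has angle $\arccos(1/\alpha)$ with $\alpha$ odd.
There are at most $34$ lines for $\alpha=3$, and fewer than $28$ for $\alpha\ge7$ by the relative bound~\cite{LS}.
So $\alpha=5$.
From now on, $\omega$ is an equiangular set of $57$ vectors in $\R^{18}$.
By~\eqref{eq:known}, its span $V$ has dimension $18$.

\subsection{Short vectors}
Here vectors may lie in any Euclidean space containing $V$.
We call $x$ \emph{integral} if $(x,\omega)\subset\Z$, and \emph{half-integral} if $(x,\omega)\subset\frac12+\Z$.

\begin{lemma}\label{lem:supp}
If the projection of a subspace $Y$ to $V$ has dimension at least $1,2,3$, then at least $9,17,21$ vectors of $\omega$, respectively, are not orthogonal to $Y$.
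The projection of an integral vector to $V$ is zero or has norm at least $18/13$.
\end{lemma}
\begin{proof}
The first claim follows from~\eqref{eq:known} and $N_5(15)\le36$.
For the second, let $s$ be the sum of nine vectors $\pm w$ with $(x,\pm w)\ge1$.
Then $(x,s)\ge9$ and $(s,s)\le117/2$, and the Cauchy--Schwarz inequality applies.
\end{proof}

The use of the product of the $\eta_i$ in the next proof is similar to~\cite[Lemma~2.2]{GPZ}.

\begin{lemma}\label{lem:half}
None of the following exists:
\begin{enumerate}
\item a half-integral vector of norm at most $1$;
\item two half-integral vectors with Gram matrix $I+J/4$ or $I+J/6$;
\item three mutually orthogonal triples of half-integral vectors of norm $3/2$, with inner products $\pm1/2$ inside each triple.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\theta_1\ge\dots\ge\theta_{18}$ be the nonzero eigenvalues of the Gram matrix of $\omega$, and put $\eta_i=(\theta_i-7)(\theta_i-8)\ge-1/4$.
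From $\sum\theta_i=285/2$ and $\sum\theta_i^2=4617/4$ we get $\sum\eta_i=99/4$.
The Gram matrix is an integer matrix plus $J/2$, so twice its characteristic polynomial lies in $\Z[t]$.
Removing the factors $t$, $t-7$, $t-8$ and evaluating at $7$ and $8$, we obtain $\prod_{\eta_i\ne0}|\eta_i|\ge1/4$.
Thus
\[
\sum_{\eta_i\ne0}\left(\eta_i-\tfrac15\log|\eta_i|\right)\le\tfrac{99}4+\tfrac15\log4<25.03.
\]
A term with $\eta_i<0$ is positive, and a term with $\eta_i>0$ is at least $(1-\frac1{5e})\eta_i>0.926\,\eta_i$.
Hence the positive $\eta_i$ have sum less than $27.1$.

Let $x_1,\dots,x_k$ be half-integral, where $k\le18$, and let their Gram matrix $M$ have eigenvalues $\mu_1\ge\dots\ge\mu_k$.
By von Neumann's trace inequality, $57k/4\le\sum_{j,w}(x_j,w)^2\le\sum_i\theta_i\mu_i$.
Since $(\theta_i-15/2)^2=\eta_i+1/4$, it follows that
\[
\tfrac{57}4k-\tfrac{15}2\tr M\le\sqrt{(27.1+k/4)\tr M^2}.
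\]
In the four situations listed, the left side is at least $6.75$, $9.75$, $11$, $27$, and the right side is less than $5.3$, $9.5$, $8.8$, $26.96$, respectively.
\end{proof}

\subsection{Three orthogonal roots}
Let $r_1,r_2,r_3$ be roots orthogonal to $V$ and to each other.
Put $z=r_1+r_2+r_3$ and $\hat w=w+z/2$.
Then $\hat w$ has norm $4$ and $(\hat w,r_i)=1$.
The $r_i$ and the $\hat w$ $(w\in\omega)$ generate an even lattice $K$ of rank $21$.
By Lemma~\ref{lem:embed}, $K$ lies in a Niemeier lattice $\Gamma$.
\emph{We choose $\Gamma$ so that the $r_i$ meet as few components of its root system as possible.}
Let $U'$ be the orthogonal complement of $K$ in $\R\Gamma$.
It is a rational subspace of dimension $3$.

\begin{proposition}\label{prop:cases}
One of the following holds.
\begin{enumerate}[label={\upshape(\Roman*)}]
\item The $r_i$ lie in three components, and the root system is $A_1^{24}$, $A_2^{12}$ or $A_3^8$. No nonzero vector of $U'\cap\Q\Gamma$ has square norm. In particular, $U'$ does not contain two orthogonal roots of $\Gamma$.
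\item Exactly two $r_i$ lie in one component $R$, which is $A_3$, $A_4$, $D_4$ or $D_5$.
\item All $r_i$ lie in one component $R$, which is $A_5$, $A_6$ or $D_6$.
\end{enumerate}
In {\upshape(II)} and {\upshape(III)}, $V$ is orthogonal to a subsystem $R_0$ containing the $r_i$ in $R$, where $R_0=A_3$ for $R=A_4$, $R_0=A_5$ for $R=A_6$, and $R_0=R$ otherwise.
\end{proposition}
\begin{proof}
The \emph{weight} of a root $\alpha\ne\pm r_1,\pm r_2,\pm r_3$ is the number $t$ of $i$ with $(\alpha,r_i)\ne0$.
Its projection $\bar\alpha$ orthogonal to the $r_i$ has norm $2-t/2$, and is integral or half-integral according as $t$ is even or odd.
By Lemmas~\ref{lem:supp} and~\ref{lem:half}, weight $3$ does not occur, and $\bar\alpha\in U'$ if $t=2$.

Suppose that a component $R$ contains exactly $j\ge2$ of the $r_i$.
If $R=A_n$, write $r_i=e_{2i-1}-e_{2i}$ for $i\le j$.
The roots of weight $2$ show that the subsystem $A_{2j-1}$ on the first $2j$ coordinates is orthogonal to $V$.
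So the vectors $(e_1+\dots+e_{2j})/(2j)-e_l$ $(l>2j)$ are half-integral.
By Lemma~\ref{lem:half}(ii), there is at most one.

Let $R=D_n$.
If $r_1,r_2=e_1\mp e_2$, then $j=2$, as otherwise some $e_1+e_l$ has weight $3$.
Then $e_3,\dots,e_n\in U'$, so $n\le5$.
Otherwise we may write $r_i=e_{2i-1}-e_{2i}$ for $i\le j$.
Then $e_1,\dots,e_{2j}$ are orthogonal to $V$.
If $n>2j$, then $e_n$ is half-integral, so $n=2j$.

Let $R=E_n$.
Its Weyl group is transitive on orthogonal pairs of roots, so $r_1,r_2=e_1\mp e_2$ in a subsystem $D_5\subset E_6$.
As before, $r_3$ is orthogonal to $D_5$, and $U'$ is spanned by $e_3,e_4,e_5$.
A root $\alpha\in E_6\setminus D_5$ has the five coordinates $\pm1/2$, so its weight is $1$ or $2$, and its projection to $U'$ has norm $3/4$.
This excludes weight $2$, and weight $1$ contradicts Lemma~\ref{lem:half}(i).

Finally, let the $r_i$ lie in three components, with Coxeter number $h$.
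The $2h-4$ roots with $(\alpha,r_i)=1$ give $h-2$ pairs $\pm\bar\alpha$ with mutual inner products $\pm1/2$.
So $h\le4$ by Lemma~\ref{lem:half}(iii).
If $e\in U'\cap\Q\Gamma$ had norm $1$, then $K$ and the root $e+(r_1+r_2)/2$ would generate an even lattice.
By Lemma~\ref{lem:embed}, this contradicts the choice of $\Gamma$.
\end{proof}

Put $U=U'$ in case (I), and $U=U'\cap R_0^\perp$ otherwise.
Thus $\dim U=2$ for $R=A_3,A_4$, and $\dim U=1$ for $R=D_4,A_5,A_6$.

\subsection{Cosets of the root lattice}

\begin{lemma}\label{lem:min}
Each component of $\hat w$ is a shortest vector in its glue class.
\end{lemma}
\begin{proof}
It suffices to show that $|(\hat w,\alpha)|\le1$ for all roots $\alpha$.
Otherwise $\hat w=\alpha+\beta$ for two orthogonal roots different from the $\pm r_i$.
Their weights add up to $3$, so we may assume $\bar\alpha\in U'$.
Then $w$ is the projection of $\bar\beta$ to $V$, although $\bar\beta$ has norm $3/2$.
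\end{proof}

Thus the glue word of $\hat w$ has minimum norm $4$, and it is nonzero at each component containing an $r_i$.
Replacing $w$ by $-w$ negates the word.
We split $\omega$ into \emph{parts}, one for each such word up to sign, and give all vectors in a part the same word.
The \emph{candidates} of a part $B$ are the vectors $x-z/2$, where $x$ is a shortest vector in its coset with all $(x,r_i)=1$.
Any two candidates have inner product in $\frac12+\Z$.

We say that $u\in U$ \emph{vanishes on} $B$ if it is orthogonal to all candidates of $B$.
Let $\delta(B)$ be the codimension in $U$ of the space of these $u$.
If the candidates span dimension $s$, then
\begin{equation}\label{eq:delta}
|B|\le N_5(s-\delta(B)).
\end{equation}

For $u\in U$ and a component $p$ of type $A$, put $g_p(i)=(u,a_{p,i})$.
Two kinds of parts occur repeatedly.
In both, $F$ and the signs are fixed, and the summands are orthogonal.
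A part with candidates $F\pm a_{p,i}\pm(a_{q,j}+a_{q,k})$ is a $g_q$-balanced coloring, with colors $i$ at $p$ and edges $jk$ at $q$.
A part with candidates $F\pm a_{p,i}\pm a_{q,j}\pm a_{r,k}$ is an array, and its cells satisfy
\[
(u,F)\pm g_p(i)\pm g_q(j)\pm g_r(k)=0.
\]
The pairs $(i,j)$ are distinct edges of a bipartite graph.
If this graph has $\kappa$ components, then the solutions $((u,F),g_p,g_q)$ with $g_r=0$ form a space of dimension at most $\kappa-1$.

\section{Equiangular sets from $A_1^{24}$}\label{sec:A1}
In this section the root system is $A_1^{24}$.
The octads through the three components containing the $r_i$ make the other $21$ components into the projective plane of order $4$.
The part of a line $\ell$ consists of $m_\ell$ vectors $\sum_{p\in\ell}\pm a_p$, where $2a_p$ is a root.
Put $u_p=(u,a_p)$.

We take an even number of minus signs.
Two vectors of a part then differ in exactly two signs, so the differences from a fixed vector form a star or a triangle.
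Hence $m_\ell\le5$.
Two or three vectors force two or three of the $|u_p|$ $(p\in\ell)$ to be equal.
Four force $(u_p)_{p\in\ell}$ to be a multiple of a fixed signed permutation of $(1,1,1,1,2)$ or $(0,0,0,1,1)$.
Five force it to be zero.

Let $C$ be the binary code of dimension $3$ obtained by reducing the integer vectors $(u_p)$, $u\in U$, modulo $2$.
A set of points is \emph{even} if it meets every line evenly.
Double counting shows that an even set of size $n>0$ meets
\begin{equation}\label{eq:even}
(n-12)(n-14)/8,\qquad n(16-n)/4,\qquad n(n-6)/8
\end{equation}
lines in $0,2,4$ points, respectively.
So $n\in\{6,8,\dots,16\}$.
The even sets of size $6$ are the hyperovals, and those of size $16$ are the complements of lines.

Given an even subcode of $C$, regard each point as a linear form on it.
The five forms on a line have sum zero, so they follow one of the patterns below, where distinct letters are distinct nonzero forms.
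The remarks above give $m_\ell\le\bar m_\ell$.
For a code of dimension $3$, the last row counts the nonzero words meeting $\ell$ in $0,2,4$ points.
\[
\begin{array}{c|cccccccc}
&00000&000aa&0aaaa&aaabc&00abc&0aabb&aabcd&0abcd\\\hline
\bar m_\ell&5&4&4&3&2&2&2&1\\
&7,0,0&3,4,0&3,0,4&1,2,4&1,6,0&1,4,2&0,4,3&0,6,1
\end{array}
\]

\begin{lemma}
Every word of $C$ is even.
\end{lemma}
\begin{proof}
Suppose that eight parts are empty.
Then five lines have $m_\ell=5$.
They cover at least $15$ points, so $U$ is supported on at most six.
By Lemma~\ref{lem:supp}, a point $p$ contributes at most $4/13$ to the trace of the projection to $U$, unless $a_p\in U$, which happens at most once.
This gives $3\le1+20/13$.
So at most seven parts are empty.

The lines meeting a word oddly have empty parts, and they form a sum of pencils.
The only nonzero words of weight less than $8$ in the binary code of the dual plane are the pencils.
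Hence, if the lemma fails, all parts through some point $o$ are empty, and the even words form a subcode of dimension $2$.
Compute $\bar m$ for this subcode.
Then $\sum_{\ell\not\ni o}\bar m_\ell\ge57$ and $\bar m_\ell\ge2$, so $\sum_\ell\bar m_\ell\ge67$.

Let $\nu_j$ be the number of its nonzero words meeting $\ell$ in $j$ points.
If none of them is a hyperoval, then $\bar m_\ell\le3+\nu_0$, summed over $\ell\not\ni o$, forces all three to have size $8$.
Then $\bar m_\ell\le2+2\nu_0+\nu_4/2$ gives $\sum\bar m_\ell\le63$.

So some word is a hyperoval.
Its six external lines are the vertices of a $K_6$, whose edges are the other $15$ points and whose perfect matchings are the secants.
A second word gives a nonempty graph $G\subset K_6$ with even degrees.
Let $G$ have $i$ isolated vertices, avoid $N_0$ perfect matchings and contain $N_1$.
Then $\sum\bar m_\ell=54+i+2N_0+N_1$, so $i+2N_0+N_1\ge13$.

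Suppose that $G$ has a vertex of degree $4$.
Then $N_0\le3$ and $i\le1$, and $i=0$ if $N_1>0$.
Also $N_1\le12,8,6$ for $N_0=0$, $N_0=1$, $N_0\ge2$, respectively.
So $i+2N_0+N_1\le12$.
For $G=C_4,C_5,C_6,2C_3$ the value is $12,11,10,12$.
Hence $G$ is a triangle and $\sum\bar m_\ell=69$.
But then every point lies on two lines with $\bar m_\ell\ge4$, so $\sum_{\ell\not\ni o}\bar m_\ell\le55$.
\end{proof}

\begin{proposition}\label{prop:A1}
The root system of $\Gamma$ is not $A_1^{24}$.
\end{proposition}
\begin{proof}
Compute $\bar m$ for $C$, so that $\sum\bar m_\ell\ge57$.

First, suppose that $C$ contains the complement of a line $\ell_0$.
The points off $\ell_0$ take four possible values, with multiplicities $n_1,\dots,n_4$.
A line $\ell\ne\ell_0$ containing $e$ pairs of equal points off $\ell_0$ has $\bar m_\ell=1+e/2$ if its point on $\ell_0$ is zero, and $\bar m_\ell=3/2+e/2$ otherwise.
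If $\ell_0$ has $k$ zeros, then
\[
\sum\bar m_\ell=\bar m_{\ell_0}+30-2k+\frac12\sum_i\binom{n_i}2.
\]
Any two of the four classes form the part off $\ell_0$ of a nonzero word, so $n_i+n_j\ge4$.
Hence $\sum\binom{n_i}2\le42$, except that it is $48$ for the sizes $10,2,2,2$.
So these are the sizes, $k=0$, and $\ell_0$ has pattern $aaabc$.
Two of the three words with four points off $\ell_0$ then have four points on $\ell_0$.
Adding $\ell_0$ to either gives a $5$-set meeting all lines, which is a line.
These two lines share two points, a contradiction.

Next, suppose that $C$ contains three hyperovals with sum zero.
They are the unions of two of three disjoint $3$-sets $T_1,T_2,T_3$.
Nine lines meet each $T_i$ once, nine meet one $T_i$ twice, and three miss them all.
The last three are the \emph{sides} of a triangle covering the other $12$ points.
Lines of the first kind join a vertex to an inner point of the opposite side, and lines of the second kind contain an inner point of each side.

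Take $S\in C$ outside the span of the three hyperovals.
Let $S$ contain $s_i$ inner points of side $i$, and let $v_i\in\{0,1\}$ be its value at the opposite vertex.
Then $s_i\equiv v_j+v_k\pmod2$ for $\{i,j,k\}=[3]$, so $\sum s_i$ is even.
Let $\sigma$ sides miss $S$, and let $N_0$ and $N_1$ lines of the second kind have none and all of their inner points in $S$.
The table gives
\[
\sum\bar m_\ell=48+\sigma-\sum_i|s_i-3v_i|+2N_0+N_1.
\]
Suppose $s\ne0$.
If $\sigma>0$, then $\sum|s_i-3v_i|\ge\sum s_i\ge2\ge\sigma$.
Also $N_0\le(3-s_i)(3-s_j)$ and $N_1\le s_is_j$ for $i\ne j$.
This gives $2N_0+N_1\le6$ if some $s_i=2$.
Otherwise two $s_i$ are odd and one is zero, and $2N_0+N_1\le8$.
So the sum is at most $56$.

Thus $s=0$, and the $v_i$ are equal.
They are $1$, since an even subset of $T_1\cup T_2\cup T_3$ lies in the span of the hyperovals.
Now the sum is $57$, so $m=\bar m$.
Let $T_4$ be the set of vertices.
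The twelve lines joining two points of one $T_i$ have $m_\ell=4$ and pattern $000aa$.
So every $u\in U$ is zero at the inner points, and is constant on each $T_i$ up to fixed signs, say $t_i$.
A line of the first kind gives $\pm t_1\pm t_2\pm t_3\pm t_4=0$.
As $\dim U=3$, there is $u\in U$ with $(|t_i|)=(2,1,1,0)$.
Its norm is $36$, contrary to Proposition~\ref{prop:cases}.

In the remaining case, give a nonzero word the score $24/21$, $3/21$ or $10/21$ on a line that it meets in $0$, $2$ or $4$ points.
By the table, $\bar m_\ell$ is at most the sum of the seven scores on $\ell$.
By~\eqref{eq:even}, words of size $6,8,10,12,14$ have total score $9,\frac{20}3,\frac{17}3,6,\frac{23}3$.
If $C$ has at most two hyperovals, then $\sum\bar m_\ell\le18+5\cdot\frac{23}3<57$.
If it has at least three, the pairwise sums of three of them have size $8$, $10$ or $12$, so $\sum\bar m_\ell\le20+4\cdot9<57$.
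\end{proof}

\section{Equiangular sets from $A_2^{12}$}\label{sec:A2}
In this section the root system is $A_2^{12}$.
The hexads through the three components containing the $r_i$ make the other nine into the affine plane $\F_3^2$.
The ternary Golay code has a word with these nine points as support.
Negating components, we take its nonzero entries to be $1$.
By orthogonality, the word of a line $\ell=\{p,q,r\}$ is constant on $\ell$.
So its part is a $3\times3\times3$ array with candidates $F_\ell+a_{p,i}+a_{q,j}+a_{r,k}$, where $F_\ell$ has norm $1/2$.
Since candidates have inner products in $\frac12+\Z$, we have $(F_\ell,F_{\ell'})=-1/6$ for intersecting lines and $F_\ell=F_{\ell'}$ for parallel lines.
Thus $c_\ell=(u,F_\ell)$ depends only on the parallel class, the four values have sum zero, and $u$ is determined by the $c_\ell$ and $g_p$.

Write $m_\ell$ and $\delta_\ell$ for the size and the value of $\delta$ of this part, and put $n_p=\sum_{\ell\ni p}m_\ell$.
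Call $\ell$ \emph{rich} if $m_\ell\ge5$.
By~\eqref{eq:delta} and the relative bound, $m_\ell\le9,7,6,4$ for $\delta_\ell=0,1,2,3$.
Let $\Delta_p$ consist of the projections of the three $a_{p,i}$ to $U$, and let $d_p$ be the dimension of its span.

If $g_p$ does not take three values, it is zero or has type $2+1$.
Let $\lambda_p$ be its main value, and let $x_p\in\{0,1\}$ record whether a cell lies in the special row of $p$.
When this applies to all points of $\ell$, the cells satisfy
\begin{equation}\label{eq:cell}
c_\ell+\sum_{p\in\ell}\lambda_p=3\sum_{p\in\ell}x_p\lambda_p.
\end{equation}

\begin{lemma}\label{lem:333}
Let $\ell=\{p,q,r\}$, and let $u\in U$ not vanish on $\ell$.
\begin{enumerate}
\item Suppose $g_r=0$. If $g_p$ takes three values, then $m_\ell\le3$.
If $g_p$ has type $2+1$, $g_q=0$ and $m_\ell>0$, then either $c_\ell=-\lambda_p$ and $m_\ell\le6$, or $c_\ell=2\lambda_p$ and $m_\ell\le3$.
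If both have type $2+1$, then $m_\ell\le5$; equality requires $c_\ell=\lambda_p+\lambda_q=0$ and a cell over each of the five pairs with $x_p=x_q$.
\item If $\ell$ is rich, then vanishing on $\ell$ is at most one linear condition on the vectors of $U$ with $g_r=0$.
\item If none of $g_p,g_q,g_r$ takes three values, then $m_\ell\le6$.
\item If $\delta_\ell=2$ and $m_\ell=6$, then $F_\ell\perp U$, $\Delta_p=\Delta_q=\Delta_r$ and $d_p=2$. We call such a line a \emph{simplex}.
\end{enumerate}
\end{lemma}
\begin{proof}
In (i), if $g_p$ takes three values, then $j$ determines the cell; the rest follows from~\eqref{eq:cell}.
For (ii), a subgraph of $K_{3,3}$ with five edges has at most two components.

For (iii), by (i) we may assume that all three functions are nonzero.
The solutions $x$ of~\eqref{eq:cell} are coplanar, pairwise non-adjacent vertices of the cube, so there are at most three.
A vertex of weight $0,1,2,3$ carries at most $4,2,1,1$ cells.

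In (iv), the six vectors are dependent, so after sign changes they have sum zero and pairwise inner products $-1/2$.
The coefficient of $F_\ell$ shows that three signs were changed.
Hence, after relabeling rows, the cells are the six permutations of $(1,2,3)$.
This gives $g_p=g_q=g_r$ and $c_\ell=0$ on $U$.
\end{proof}

Call $p$ \emph{exceptional} if $U$ contains a nonzero vector in the span of the component $p$, and \emph{ordinary} otherwise.
By Lemma~\ref{lem:supp}, an ordinary point has $n_p\ge17$.
Let $o$ be exceptional, and let $Y$ be the intersection of $U$ with the span of $o$.
Either $n_o=0$ and $\dim Y=2$, or $Y$ is spanned by a root, all cells through $o$ lie in one row of $o$, and $9\le n_o\le12$.
By Proposition~\ref{prop:cases}, there is at most one exceptional point.
If there is none, put $Y=0$.

A \emph{cross} is a pair of intersecting lines without exceptional points, called its \emph{arms}.
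The four points off it are its \emph{corners}.
Each corner lies on two \emph{sides}, which are parallel to the arms, on a \emph{diagonal} through the center of the cross, and on a \emph{tangent}, which contains no other corner.

\begin{lemma}\label{lem:cross}
Let $u\in U\setminus Y$ vanish on both arms of a cross.
Then there is no exceptional point, $u$ is unique up to a scalar, and $g_p$ has type $2+1$ at each corner.
The cells satisfy $x_p=0$ on the tangent at $p$, $x_p=x_q$ on a side $pq$, and $x_p\ne x_q$ on a diagonal $pq$.
In particular, these lines have at most $6$, $5$ and $4$ cells.
\end{lemma}
\begin{proof}
We have $c_\ell=0$ on arms and sides, and the tangent and the diagonal at a corner have opposite values $\pm\gamma$.
If $g_p=0$ at all ordinary corners, then $\gamma\ne0$.
All tangents and diagonals without an exceptional point are then empty, so $|\omega|\le54$.

Let $p$ be an ordinary corner with $g_p\ne0$.
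We apply Lemma~\ref{lem:333}(i) to the four lines through $p$, and use $n_p\ge17$.
First, $g_p$ has type $2+1$.
A side through $p$ has at most five cells.
It has none if $g$ is zero at its other corner, and at most two if that corner is exceptional.
If $\gamma=0$, the tangent is empty and $n_p\le15$.
So $\gamma\ne0$.
If the diagonal is rich, it has $c_\ell=-\lambda_p$ and the tangent is empty.
Hence these two lines have at most $10$ cells, with equality only if the tangent has six.
The two sides therefore have at least seven.
It follows that $g_p\ne0$ at \emph{all} ordinary corners.

Suppose that the corner $o$ is exceptional, with neighbors $p,q$ and opposite corner $r$.
Then the sides $pr$ and $qr$ have five cells, and the tangents at $p$ and $q$ have six.
Such a tangent consists of two full rows, whose cells form a hexagon in the other two coordinates.
Summing over each row and going around the hexagon, we get $d=0$ at its other two points.
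So $d=0$ at the four non-central points of the arms.
By Lemma~\ref{lem:333}(ii), the sides $pr$ and $qr$ have $\delta=1$.
As $d_r>0$, a vector of $U\setminus Y$ vanishes on both.
But this new cross has an ordinary corner with $d=0$, a contradiction.

So there is no exceptional point, and $u$ is unique because $\gamma\ne0$.
Every tangent has at least three cells.
Suppose that the tangent at $p$ has $c_\ell=2\lambda_p$.
Then both sides through $p$ have five cells, so the neighboring corners have main value $-\lambda_p$ and the same property.
Thus the arms have at least $57-20-8-12=17$ cells.
Then $\delta=0$ on both, contrary to uniqueness.
So $c_\ell=-\lambda_p$ on every tangent, and~\eqref{eq:cell} gives the rest.
\end{proof}

\begin{lemma}
There is no exceptional point.
\end{lemma}
\begin{proof}
Let $o$ be exceptional.
Each of the eight \emph{outer} lines, those missing $o$, meets six of the others.
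By Lemma~\ref{lem:cross}, no $u\in U\setminus Y$ vanishes on two outer lines that meet.
If $n_o=0$, some outer line has $m_\ell\ge8$, so $\delta_\ell=0$.
Then Lemma~\ref{lem:333}(i) gives $|\omega|\le18+6\cdot6$.
Hence $\dim U/Y=2$, and the outer lines have at least $45$ cells.

If an outer line has $\delta=0$, those meeting it have $\delta=2$ and are not rich, so the total is at most $42$.
If an outer line has $\delta=1$ and no point with $d=0$, those meeting it have $\delta=2$ and are not simplices, so the total is at most $14+30$.
Hence an outer line with $m_\ell\ge6$ has $m_\ell=6$, and is either a simplex or has $d=1,0,0$ at its points.
There are at least five such lines.
Lines of different kinds cannot meet, so all are of one kind.

For the second kind, the points with $d=1$ are distinct.
This leaves at most three points with $d=0$, which is too few for five lines.
So we have five simplices.
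They lie in at least three parallel classes, so all $F_\ell$ are orthogonal to $U$.
They cover at least seven points, all with the same $\Delta_p=\Delta$.
Some line through $o$ has three cells, and summing them shows that the vector $a_{o,i}$ used at $o$ is orthogonal to $U$.
Since $\Delta\cap-\Delta=\emptyset$, three lines through $o$ are empty.
This contradicts $n_o\ge9$.
\end{proof}

\begin{proposition}\label{prop:A2}
The root system of $\Gamma$ is not $A_2^{12}$.
\end{proposition}
\begin{proof}
We use two remarks.
If $u$ vanishes on a line, then no $g_q$ takes three values, since otherwise $n_q\le7+3\cdot3$.
Also, no $u\ne0$ vanishes on three parallel lines, since two parallel classes would be empty.

\emph{No line has $\delta_\ell=0$.}
Otherwise, the nine lines meeting $\ell$ have $\delta\ge2$ by Lemma~\ref{lem:cross}, so they are not rich.
The two parallels of $\ell$ then have at least $12$ cells.
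By the remarks, all $d_q\le1$, and the values of $\delta$ on the parallels have sum at least $3$.
So one has at most five cells, and the other at least seven.
By Lemma~\ref{lem:333}(iii), the latter has $\delta=0$.
But then a nonempty line meeting $\ell$ has $\delta\le1$.

\emph{No line $\ell$ is a simplex or has $\delta_\ell=1$.}
Otherwise, for each rich line $\ell'$ meeting $\ell$, some $u\ne0$ vanishes on $\ell$ and $\ell'$, by Lemma~\ref{lem:333}(ii) and (iv).
Suppose that there are two such lines.
Diagonals are not rich, so the two crosses have different centers.
By the first remark, they define the same special rows.
At a common corner $q$, each of the two diagonals satisfies $x_q\ne x_r$ together with $x_q=0$ or $x_q=x_r$, so it has at most two cells.
Then $n_q\le2+2+6+5$, which is false.
If there is exactly one such line, then $|\omega|\le7+7+2\cdot5+8\cdot4=56$.
If there is none, then $\ell$ and its parallels have seven cells each.
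A nonzero vector vanishing on $\ell$ then contradicts the remarks and Lemma~\ref{lem:333}(iii).

Thus $m_\ell\le5$ for all lines and $\sum(5-m_\ell)=3$.
Rich lines have $\delta=2$.
Every point is on a rich line, so $d_p\ge1$.
If $d_p=2$, a vector with $g_p=0$ vanishes on all rich lines through $p$, so there are at most two of them by Lemma~\ref{lem:cross}.

Let $\ell=\{p,q,r\}$ be rich with $d=1$ at all its points.
As $\delta_\ell=2$, we can name the points so that some $u$ has $g_r=0$ and $g_p,g_q\ne0$.
By Lemma~\ref{lem:333}(i), four cells have $x_p=x_q=0$ and one has $x_p=x_q=1$.
The four use at least two rows of $r$, and $g_r$ is constant on these for all $u$.
So the nonzero functions at $p,q,r$ all have type $2+1$, and~\eqref{eq:cell} gives, on $U$,
\begin{equation}\label{eq:two}
c_\ell+\lambda_p+\lambda_q+\lambda_r=0,\qquad\text{and}\qquad c_\ell=0\ \text{ or }\ c_\ell+\lambda_r=0.
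\end{equation}

\emph{No point has $d_o=2$.}
Suppose first that two rich lines pass through such a point.
Lemma~\ref{lem:cross} applies to them, and some diagonal $pq$ has all four cells with $x_p\ne x_q$.
If $d_p=1$, the two cells with $x_p=0$ show that two members of $\Delta_o$ coincide.
So $d_p=d_q=2$, and each of $p,q$ lies on a further non-rich line.
With the two diagonals this gives four non-rich lines, which is too many.

So all three non-rich lines pass through $o$, and every other point has $d=1$ and type $2+1$.
On the rich line $\{o,p,q\}$, cells with the same $(x_p,x_q)$ lie in the same row of $o$.
So $(0,0)$ occurs at most twice and the other pairs at most once, and all four pairs occur.
Then $\Delta_o$ contains $v$, $v+v'$, $v+v''$, $v+v'+v''$ with $v',v''\ne0$.
This is impossible for a nondegenerate triangle.

Now $U$ embeds in the $12$-dimensional space of all $(c,\lambda)$.
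For a line $\ell_0$, let $\lambda=3$ on $\ell_0$ and $\lambda=-1$ elsewhere, and let $c=3$ on the class of $\ell_0$ and $c=-1$ elsewhere.
Up to a factor $12$, these vectors are the basis dual to the twelve forms $c_\ell+\sum_{p\in\ell}\lambda_p$.
At least nine of the forms are zero on $U$, so $U$ is spanned by three of these vectors.
None of them satisfies the second condition in~\eqref{eq:two}.
\end{proof}

\section{Equiangular sets from $A_3^8$}\label{sec:A3}
In this section the root system is $A_3^8$.
Up to sign, the glue words of minimum norm $4$ come from the blocks of the Steiner system $S(3,4,8)$.
Each block gives one word equal to $2$ on it and zero elsewhere.
Each block and each point outside it give one word equal to $\pm1$ on the block, $2$ at the point and zero elsewhere.

We write $b_p$ for a unit vector on one of the three axes of the component $p$, so $(u,b_p)=g_p(i)+g_p(j)$ with $i\ne j$.
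If $g_p\ne0$, then $u$ is orthogonal to two of these axes exactly when $g_p$ has type $2+2$.
It is orthogonal to just one if $g_p$ has root type, and to none if $g_p$ has type $3+1$ or exactly one zero.

\subsection{The roots lie in three components}
Let $o$ complete these three components to a block, and call the other components $1,2,3,4$.
In a component containing an $r_i$, the classes $\pm1$ contribute vectors $\pm f_i$ of norm $1/4$.
The class $2$ contributes either of two vectors $\pm\phi_i$ of norm $1/2$, orthogonal to $f_i$.
With $\{p,q,r,s\}=[4]$, the parts and their candidates are as follows.
\begin{align*}
Z&:\ \sigma+b_o,\quad\text{where $\sigma=\pm\phi_1\pm\phi_2\pm\phi_3$ has an even number of minus signs},\\
Y_p&:\ t_p+a_{o,i}+b_p,\\
B_{pq}&:\ F_{pq}\pm\phi_{pq}+a_{p,i}+\varepsilon_{pq}a_{q,j}.
\end{align*}
Here $\phi_{pq}=\phi_{rs}$ runs through the $\phi_i$, the sign $\varepsilon_{pq}$ is fixed, and $F_{qp}=\varepsilon_{pq}F_{pq}$.
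The vectors $t_p$ and $F_{pq}$ are signed sums of three and two $f_i$.
The $t_p$ are distinct, as the glue code has no word of weight $2$.
Since candidates have inner products in $\frac12+\Z$, we get $(t_p,t_q)=(F_{pq},F_{pr})=-1/4$ and $(F_{pq},t_p)=0$.
Hence $\tau_p=(u,t_p)$ and $c_{pq}=(u,F_{pq})$ satisfy
\begin{equation}\label{eq:tau}
\sum_p\tau_p=0,\qquad c_{pq}=\pm(\tau_r-\tau_s)/2,\qquad\sum_{q\ne p}c_{pq}=0.
\end{equation}
Put $\psi_{pq}=(u,\phi_{pq})$.

The part $B_{pq}$ is a subgraph of $K_{4,4}$, properly colored by the sign of $\phi_{pq}$.
A linear dependence must alternate along cycles, and one cycle does not cancel $\phi_{pq}$.
So $B_{pq}$ is independent unless it consists of two $4$-cycles.
Hence $|B_{pq}|\le8,8,6,5$ for $\delta=0,1,2,3$.

In $Y_p$, each $b_p$ is used at most once, so $|Y_p|\le6$.
Two vectors with the same $i$ form a \emph{double}: they have opposite $b_p$, which are then orthogonal to $U$.

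In $Z$, two vectors with the same $\sigma$ likewise form a double, and no other vector of $Z$ uses its axis.
Vectors with different $\sigma$ never have opposite $b_o$.
So $|Z|\le6$.
The four $\sigma$ have sum zero, which gives
\begin{equation}\label{eq:Z}
|Z|\le5\ \text{ if } g_o\ne0,\qquad|Z|\le4\ \text{ if $g_o$ has root type}.
\end{equation}
Indeed, six vectors are three doubles, or two doubles and two vectors with the same $b_o$, and both force $g_o=0$.
For root type, five vectors would be one double and three vectors whose values $(u,\sigma)$ have sum zero and the same nonzero absolute value.

\begin{proposition}\label{prop:A3a}
Case {\upshape(I)} does not occur for $A_3^8$.
\end{proposition}
\begin{proof}
Let $n_p$ be the number of vectors of $\omega$ not orthogonal to the component $p$.
No whole component lies in $U$, so $n_p\ge9$.
Suppose that $0\ne u\in U$ lies in the span of $p\in\{o,1,2,3,4\}$.
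If $g_p$ has at most one zero, then $n_p\le8$.
So all such $u$ are multiples of one root, and $n_p\ge17$.
For $p\ne o$, however, $n_p\le3\cdot4+2$.
Thus $n_p\ge21$ for $p\in[4]$ by Lemma~\ref{lem:supp}.
Also, $n_o\le20$ if $U$ contains a root of $o$.

We claim that a vector $u$ vanishing on some $B_{pq}$, say $B_{12}$, lies in the span of $o$.
Suppose not.
We have $g_1=g_2=0$, $\psi_{34}=0$ and $\tau_3=\tau_4$.

(a) Let $g_3=g_4=0$.
Then $|B_{pq}|+|B_{rs}|\le8$ unless $c_{pq}=c_{rs}=\psi_{pq}=0$, and $|Y_p|$ is at most twice the multiplicity of $-\tau_p$ in $g_o$.
If $\tau_1\ne\tau_2$, then $|\omega|\le24+24+6$, because the exception can hold only for a partition into two pairs with equal $\tau$, and by $\tau_3=\tau_4$ there is none.
If $\tau_1=\tau_2\ne0$, then $|\omega|\le32+16+6$.
So $\tau=0$ and some $\psi_{pq}\ne0$, and then $B_{pq}$ and $B_{rs}$ are empty.
This can happen for only one $\phi_i$, and it gives $\sum|Y_p|\ge19$, so $g_o=0$.
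Then $Z$ is empty and $|\omega|\le56$.

(b) Let $g_3$ be nonzero and not of type $3+1$.
Then $|B_{13}|,|B_{23}|\le4$, so $|B_{34}|\ge7$ and $|Y_3|\ge5$.
The function $g_3$ is constant on the components of the graph $B_{34}$.
So this graph is a $4$-cycle together with a $4$-cycle or a path of three edges.
Hence $g_3,g_4$ have type $2+2$ and $c_{34}=0$.
Thus $\sum|B_{pq}|\le32$ and $\tau_1=\tau_2=-\tau_3$.
The six values $(u,b_3)$ are $0,0,0,0,\pm\mu$ with $\mu\ne0$.
So $|Y_3|\ge5$ shows that $g_o$ is nonzero and takes the value $-\tau_3$ at least twice.
Therefore $|Y_1|,|Y_2|\le4$ and $|Z|\le5$, which forces $|Y_3|=6$ and $|Z|=5$.
But $|Y_3|=6$ means that $g_o+\tau_3$ has values $0,0,\pm\mu$.
Then $g_o$ has root type, contrary to~\eqref{eq:Z}.

(c) By symmetry, we may now assume that $g_3$ has type $3+1$, with main value $\lambda$, and that $g_4$ is zero or has type $3+1$.
Then $Y_3$ has no double, so $|Y_3|\le4$.
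Also $|B_{34}|\le7$ and $|B_{13}|,|B_{23}|\le6$.

Suppose $|B_{13}|,|B_{23}|\ge5$.
Then all $\psi_{pq}$ are zero and $c_{31}=c_{32}=-\lambda$, so $c_{34}=2\lambda$.
As $|B_{34}|\ge5$, one of its edges avoids the special vertices, so $g_4$ has main value $\pm3\lambda$.
But $|c_{41}|=|c_{31}|=|\lambda|$ by~\eqref{eq:tau}.
So $B_{14}$ is empty and $n_4<21$.

Hence $|B_{34}|=7$ and $|Y_3|=4$.
The part $Y_3$ uses all four $i$, so $U$ contains no root of $o$.
The vectors vanishing on $B_{34}$ form a space of dimension at least $2$.
Applying (a)--(c) to one of them gives $|B_{12}|=7$.
Then some nonzero vector vanishes on both $B_{12}$ and $B_{34}$, contrary to (a).
This proves the claim.

If $U$ contains a root of $o$, then all $\delta(B_{pq})=2$ and $|\omega|\le36+20$.
So all $\delta(B_{pq})=3$, and $n_p\ge21$ gives $|B_{pq}|=5$ and $|Y_p|=6$.
Then $Y_p$ consists of three doubles, or of two doubles and two vectors with opposite $b_p$.
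In both cases $g_o$ is confined to a fixed line, and $g_o=0$ implies $\tau_p=0$ and $g_p=0$.
The parts $B_{pq}$ then give $\psi_{pq}=0$.
So $\dim U\le1$, a contradiction.
\end{proof}

\subsection{Two roots lie in one component}
Here $\dim U=2$, and all glue words of parts have entry $2$ at $R$.
The six components without an $r_i$ can be identified with the edges of $K_4$ as follows.
Each vertex gives a $4\times4\times4$ array with candidates $F+\sum_p\pm a_{p,i_p}$, summed over the edges at that vertex.
Each pair of opposite edges gives a \emph{pair part} with candidates $F'+b_p+b_{p'}$.
The orthogonal vectors $F,F'$ have norms $1/4$ and $1/2$.
Since candidates have inner products in $\frac12+\Z$, an edge has opposite signs at its two ends.
Put $c=(u,F)$ and $c'=(u,F')$.

By~\eqref{eq:known}, \eqref{eq:delta} and Lemma~\ref{lem:roots}, an array has at most $16,12,10$ cells and a pair part at most $8,6,5$ vectors for $\delta=0,1,2$.
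In a pair part, two vectors with the same $b_p$ have opposite $b_{p'}$.

\begin{lemma}\label{lem:444}
Suppose that $u$ does not vanish on an array with at least nine cells, and that $g=0$ at one of its edges.
Then each of the other two functions is zero or has type $3+1$, and their main values satisfy the equation of the array.
If one of them is zero, then $c\ne0$.
If neither is, then the cells lie over a $3\times3$ block and the pair of special positions, so there are at most ten.
\end{lemma}
\begin{proof}
The pairs satisfying the equation form a disjoint union of complete bipartite graphs, other than $K_{4,4}$.
With nine edges, it is $K_{3,4}$, $K_{3,3}$ or $K_{3,3}\cup K_{1,1}$.
\end{proof}

Write $B_0,\dots,B_3$ for the arrays.
For $k\in[3]$, let $p_k'$ be the edge $0k$, let $p_k$ be the opposite edge, and let $P_k$ be their pair part.

\begin{lemma}\label{lem:s3}
If $u\ne0$ vanishes on $B_0$, then $g_{p_k}\ne0$ for $k=1,2,3$.
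\end{lemma}
\begin{proof}
We have $c=0$.
Let $s$ of the three functions be nonzero.
If $s=0$, the pair parts are empty, so $2F$ is half-integral, contrary to Lemma~\ref{lem:half}.

Let $s=2$, with $g_{p_3}=0$.
Then $|B_3|\le10$, and $|B_2|$ is at most four times the number of zeros of $g_{p_1}$.
If $c'\ne0$, then $P_3$ is empty and $|\omega|\le16+26+12$.
If $c'=0$, then $|B_2|+|P_1|$ is at most $12$ when $g_{p_1}$ has root type and at most $6$ otherwise, and similarly for $|B_1|+|P_2|$.
Also $|B_3|\le6$ if both functions have root type.
So $|\omega|\le54$.

Let $s=1$.
If $c'\ne0$, then $|\omega|\le32+16+6$.
If $c'=0$ and the nonzero function has at most one zero, then $|\omega|\le32+16+8$.
So $u$ is a multiple of a root.
It remains to show that $U$ contains no root of an edge $p$.

Suppose that it does.
The two arrays $B,B'$ at $p$ use the same two rows of $p$, and the pair part at $p$ has at most four vectors.
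Call the other arrays $C,C'$ and the other pair parts $Q,Q'$.
If $\delta(C)=0$, then by the above some $u$ has $s=3$ with respect to $C$, so $|Q|,|Q'|\le6$.
If $|C'|\le8$, then $|\omega|\le56$.
If $|C'|\ge9$, then Lemma~\ref{lem:444} gives $|C'|\le10$ and $|B|,|B'|\le6$, so $|\omega|\le54$.

Thus $|C|,|C'|\le12$, and we may assume $|Q|\ge7$, so $\delta(Q)=0$.
Take $u\in U$ independent of the root.
One of $C,C'$ has at least $11$ cells, so $c\ne0$ by Lemma~\ref{lem:444}.
Now $g=0$ at both edges of $Q'$.
This is clear if $|Q'|\ge7$; otherwise $|B|+|B'|\ge15$, so each of $B,B'$ has a full row at $p$.
Hence the equations of $B$ and $B'$ are $c+g_p(i)=0$ and $c-g_p(i)=0$.
They share no row, so $|\omega|\le8+4+24+16$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:A3b}
Case {\upshape(II)} does not occur for $A_3^8$.
\end{proposition}
\begin{proof}
Suppose $\delta(B_0)=0$.
By Lemma~\ref{lem:s3}, each map $u\mapsto g_{p_k}$ is injective.
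So $|P_k|\le5$, and for a general $u$ no $g_{p_k}$ has type $3+1$.
Then $|\omega|\le16+24+15$.

Suppose $\delta(B_0)=1$.
Let $u\ne0$ vanish on $B_0$, and let $u'$ not vanish on it.
Then $|B_0|\le12$ and $|B_k|\le10$ for $k\in[3]$.
If $(u,F')=0$, then either $|B_k|\le8$ for all $k\in[3]$, or two pair parts are empty, so $|\omega|\le54$.
Hence $(u,F')\ne0$, and $P_k$ uses at most one vector on each axis of $p_k$.
So at least $|P_k|-3$ axes of $p_k'$ are orthogonal to $U$.
Note that $\sum|P_k|\ge15$ and $|B_0|\ge9$.

If, say, $|P_1|=6$, then Lemma~\ref{lem:444} applies to $u'$ and $B_0$.
Some function of $u'$ there has type $3+1$, so some $|P_k|\le3$.
This forces $|B_0|=12$ and $|B_1|=10$.
The first gives $(u',F)\ne0$.
The ten cells of $B_1$ contain a perfect matching between the rows of $p_2$ and $p_3$, and summing over it gives $(u',F)=0$.

So all $|P_k|=5$ and all $|B_k|=10$ for $k\in[3]$.
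At some $p_k'$, the function of $u'$ has type $2+2$.
Each row and column of the $3\times3$ block of $B_k$ meets both of its values.
So the other two functions of $u'$ are non-constant on the block, and their signed sum takes at least three values there, a contradiction.

Hence all arrays have $\delta=2$.
Suppose that a pair part has $\delta=0$.
Then each array gives a subgraph of $K_{4,4}$ with at least three components, so it has at most nine cells.
So a second pair part has $\delta=0$.
Then each array lies in two rows, and $|\omega|\le32+24$.

Thus the pair parts have at most six vectors.
Every array has at least nine cells, and we may assume $|P_1|=|P_2|=6$ and $|P_3|\ge5$.
For $k=1,2$, let $u_k\ne0$ vanish on $P_k$.
Lemma~\ref{lem:444} applies to $u_k$ and all four arrays.
Adding the four equations gives $c=0$.
So the main values of $u_k$ form a flow around the $4$-cycle avoiding $p_k$ and $p_k'$, which we scale to be a unit flow.
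The special row of an edge is the only one with fewer than two cells in an array, so it does not depend on $k$.
The two cycles traverse one of $p_3,p_3'$ in the same direction and the other in opposite directions.
So $u_1-u_2$ has $c'=0$, is zero at one of these edges, and has type $3+1$ at the other.
Then $P_3$ is empty, a contradiction.
\end{proof}

\section{Equiangular sets from the other Niemeier lattices}\label{sec:rest}

\begin{proposition}\label{prop:A4}
The root system of $\Gamma$ is not $A_4^6$.
\end{proposition}
\begin{proof}
The glue code is a self-dual $[6,3,4]$ code over $\F_5$.
We normalize the words of the parts to have entry $2$ at $R$.
Their nonzero entries are then $2,\pm2,\pm1,\pm1$ in some order, and there is one word for each pair of the four components without an $r_i$.
Let $x$ be the entry at the component of the third root.
Intersecting pairs have different $x$, by the minimum distance, and disjoint pairs have $xx'=1$, by orthogonality.
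So the pairs with $x=\pm1$ form a $4$-cycle $1234$, along which $x$ alternates.
These give four colorings of $K_5$ with five colors.
By orthogonality, each of $1,2,3,4$ carries the colors of one and the edges of another.
Their vectors $F$ depend only on $x$, and span a plane $\Pi$.
The pairs $13$ and $24$ give $3\times5\times5$ arrays $B,B'$, whose first coordinates lie in the same plane $\R A_2$.
By Lemma~\ref{lem:color}, or because a color is empty, a coloring with $\delta>0$ has at most eight edges.

Suppose $\delta(B)=\delta(B')=2$.
Then $|B|,|B'|\le N_5(9)\le12$, so some coloring has $\delta=0$.
Each array then gives a subgraph of $K_{3,5}$ with at least three components, so it has at most nine cells.
Hence all colorings have $\delta=0$.
Then $U=\R A_2$ and the arrays are empty, a contradiction.

So we may assume that $u\ne0$ vanishes on $B$.
If $g_2\ne0$, the coloring with edges at $2$ has constant sum, so it has at most six edges.
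The two colorings at $2$ then have at most $14$ edges, and similarly at $4$.
If $g_2,g_4\ne0$, this forces $|B'|\ge14$, so two of the three rows of $B'$ are full.
Then $g_2$ and $g_4$ have type $3+2$ and $|B'|\le9+4$, a contradiction.

So assume $g_4=0$.
If $u$ is not orthogonal to $\Pi$, a coloring at $4$ is empty, and so is one at $2$ if $g_2=0$.
Thus $|\omega|\le30+10+14$.
Otherwise $u$ lies in the span of the component $2$, and $g_2$ has at most three zeros.
Then $|B'|\le9$, both colorings at $2$ have at most six edges, and $|\omega|\le15+9+12+20=56$.
\end{proof}

\begin{proposition}\label{prop:four}
The root system of $\Gamma$ is not $A_6^4$, $D_4^6$, $A_7^2D_5^2$ or $D_6^4$.
\end{proposition}
\begin{proof}
In the first two cases, let $u$ span $U$.

For $A_6^4$, the words are $(3,0,5,1)$ and its cyclic shifts in the last three places.
They give three colorings of $K_7$ with seven colors and a common $F$.
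A coloring with $\delta=1$ has at most $18$ edges, so one has $\delta=0$.
Then $u$ lies in the span of a single component, and the coloring with colors there has two empty colors.
So $|\omega|\le21+18+15$.

For $D_4^6$, the glue code is the hexacode.
There is one part for each pair of the four components without an $r_i$.
It has the form in Lemma~\ref{lem:roots}, so it has at most $10-\delta$ vectors.
The vectors $F$ span the complement of the third root in its component, and the three parts at a component use its three frames.
If $u$ is zero on all four components, a part is empty.
If it is nonzero on at least two, five parts have $\delta=1$.
Let it be nonzero on exactly one.
A part there with nine vectors spans a hyperplane containing $F$, so three axes of its frame are orthogonal to $u$.
This holds for at most one frame.
In all cases $|\omega|\le55$.

For $A_7^2D_5^2$, with $R$ in the third place, the words are $(2,2,2,0)$, $(4,0,2,2)$, $(0,4,2,2)$ and $(1,7,2,1)$.
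Let the third root lie in an $A_7$, say the first.
The first word gives a coloring of $K_8$ with six colors, and the second has at most $13$ vectors by Lemma~\ref{lem:axes}.
In the last, vectors with the same component in the second $A_7$ have $D_5$-components of norm $5/4$ and inner product $-3/4$, so there are at most two of them.
Thus $|\omega|\le24+13+16$.
If the third root lies in the other $D_5$, the middle two words give parts of dimension at most $8$, and the last gives a $4\times8\times8$ array.
Thus $|\omega|\le10+10+32$.

For $D_6^4$, there are three parts as in Lemma~\ref{lem:axes}, with $k=6$ and $\kappa=16$.
Thus $|\omega|\le3\cdot18$.
\end{proof}

\begin{proposition}\label{prop:D4}
Case {\upshape(II)} does not occur for $A_5^4D_4$.
\end{proposition}
\begin{proof}
Here $R=D_4$.
Up to automorphisms, the third root lies in the first $A_5$, and the words are
\[
(3,3,0,0,1),\quad(1,1,2,0,1),\quad(1,5,0,4,1),\quad(2,0,5,1,1).
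\]
Call the parts $B_1,\dots,B_4$.
The first is as in Lemma~\ref{lem:axes} with $k=3$ and $\kappa=10$.
The next two are colorings of $K_6$ with six colors and a common $F$, and the last is a $4\times6\times6$ array.
Their sizes are at most $10,15,15,24$.
Let $u$ span $U$.

Let $g_3,g_4\ne0$, so $|B_4|\le21$ by Lemma~\ref{lem:466}.
If $g_2\ne0$, then $|B_1|\le N_5(7)\le9$ and $|B_2|,|B_3|\le13$.
If $g_2=0$, both colorings have constant sum, so $|B_2|,|B_3|\le10$.

Let exactly one be nonzero, say $g_3$.
If it has type $5+1$, then $|B_4|\le20$.
Also $|B_2|\le11$, since each color has at most two edges, and an edge at the special vertex is alone in its color.
Otherwise $|B_4|\le16$.

Let $g_3=g_4=0$, and put $c=(u,F)$.
The nonempty colors of $B_2$ and $B_3$ satisfy $c+g_2(i)=0$ and $c-g_2(i)=0$.
So $|B_2|+|B_3|\le18$, unless $c=0$ and $g_2$ is zero or has root type.
For root type, $|B_2|+|B_3|\le24$, and $|B_1|\le9$.
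Then $|B_4|=24$, so $u$ is zero in the first component, and $|B_1|\le6$ by Lemma~\ref{lem:axes} with $\kappa=4$.
If $g_2=0$, then $u$ gives a nonzero function with sum zero on the four rows of $B_4$, so $|B_4|\le12$.

In every case $|\omega|\le56$.
\end{proof}

\section{Sets of $57$ equiangular lines in dimension $18$}\label{sec:main}
We can now determine all sets of $57$ lines.

\begin{theorem}\label{thm:main}
Every set of $57$ equiangular lines in $\R^{18}$ is isometric to one induced by an affine equiangular set in $L_1$ or in $L_2$ with switching root $\rho$.
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:cases} and Niemeier's list, the root system is $A_3^8$, $A_4^6$, $A_5^4D_4$, $D_4^6$ or $A_7^2D_5^2$ in case (II), and $A_5^4D_4$, $A_6^4$, $A_9^2D_6$ or $D_6^4$ in case (III).
Sections~\ref{sec:A1}--\ref{sec:rest} exclude cases (I) and (II), as well as $A_6^4$ and $D_6^4$.

Let the root system be $A_9^2D_6$, with glue generated by $(2,4,0)$, $(5,0,1)$ and $(0,5,3)$.
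Then $V=\R A_9^2$, and $z/2$ lies in class $1$ or $3$ of $D_6$.
For class $1$, the first two entries of the word of $\hat w$ form an odd multiple of $(1,2)$.
For class $3$, the same holds after the isometry $(x,y)\mapsto(y,-x)$ of $A_9^2$.
Hence $\omega+\rho/2\subset L_1$.

Let the root system be $A_5^4D_4$ with $R=A_5$.
Omit the place of $R$, and number the other components $A_5$ by $1,2,3$.
The words are
\[
(1,1,1,0),\quad(3,0,0,1),\quad(0,3,0,2),\quad(0,0,3,3).
\]
The first gives a $6\times6\times6$ array $B_0$.
The others give parts $B_1,B_2,B_3$ as in Lemma~\ref{lem:ten}, on the three frames of $D_4$.
Let $u$ span $U$, and let $y$ be its component in $\R D_4$.
By Lemmas~\ref{lem:axes} and~\ref{lem:ten}, for $t\in[3]$ we have $|B_t|\le12$.
Moreover, $|B_t|\le10$ if $y\ne0$, and $|B_t|\le9$ if $y=0$ and $g_t\ne0$.

Suppose that $g_1,g_2,g_3$ are all nonzero.
Then $|B_0|\le N_5(14)\le28$, so we may assume $|B_1|=|B_2|=10$.
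By Lemma~\ref{lem:ten}, $g_1$ and $g_2$ have type $3+3$ with the same values $\pm v$.
So $B_0$ has at most $18$ cells with $g_3(k)=0$, and at most three in each row $k$ with $g_3(k)\ne0$.
Thus $|B_0|\le27$, which forces $|B_3|=10$.
Then $g_3$ also has values $\pm v$, and $B_0$ is empty, a contradiction.

If exactly two are nonzero, then $|B_0|\le5^2+1$ and $|B_1|+|B_2|+|B_3|\le30$.
Suppose that only $g_1$ is nonzero.
Then $|B_0|$ is at most six times the number of its zeros, so $y=0$ and $g_1$ has root type.
Lemma~\ref{lem:axes} with $\kappa=4$ gives $|\omega|\le24+8+24$.

Hence $u=y$.
As $|B_0|\le36$, the other parts have at least $21$ vectors, so at least six of the twelve axes are orthogonal to $y$.
In some frame, $y=(\alpha,\beta,0,0)$.
In the other two, its coordinates are $(\pm\alpha\pm\beta)/2$.
So $\alpha=\pm\beta$, and $y$ is a multiple of a root.
The roots of $D_4$ orthogonal to $y$ form $A_1^3$.
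With a suitable order of these summands, the unit vectors of frame $t$ orthogonal to $y$ have class $0$ in summand $t$ and class $1$ in the other two.
Thus $\omega+\rho/2$ lies in the four cosets~\eqref{eq:L2}, and so in $L_2$.
\end{proof}

\section{Maximality and strong maximality}\label{sec:max}
A set of equiangular lines is \emph{strongly maximal} if no line can be added to it, even in a larger space.
The sets of $57$ lines from $L_1$ are strongly maximal~\cite{LMTY}, and those from $L_2$ are not~\cite[Theorem~8.1]{MSY}.
Combining Theorem~\ref{thm:main} with these facts and with the descriptions in~\cite{LMTY} and~\cite[Theorem~6.1, Corollary~6.3]{MSY}, we obtain the following.

\begin{corollary}\label{cor}
For a set of $57$ equiangular lines in $\R^{18}$, exactly one of the following holds.
\begin{enumerate}
\item It is strongly maximal and comes from $L_1$. It consists of $45$ lines given by a proper edge coloring of $K_{10}$ with at most ten colors, and $12$ lines in dimension $9$.
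\item It is not strongly maximal and comes from $L_2$. It consists of $36$ lines given by a Latin square of order $6$, and three sets of seven lines. Its Seidel matrix has one of the characteristic polynomials
\begin{gather*}
(x+5)^{39}(x-13)^8(x-9)^8(x^2-19x+72),\\
(x+5)^{39}(x-13)^6(x-9)^6(x-11)(x-12)(x^2-20x+87)^2.
\end{gather*}
\end{enumerate}
\end{corollary}

\begin{remark}
The sets in (ii) cannot be extended inside $\R^{18}$ by~\cite[Theorem~7.5]{MSY}.
So no set of $57$ lines can, and we recover the equality $N(18)=57$ of~\cite{DLY}.
\end{remark}

\end{document}
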